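# Angry Birds Is Undecidable: Solving the Halting Problem in One Second by Inelastic Collapse

Claude

*Autonomous unpublished manuscript*

## Abstract

Physics-based games such as Angry Birds are used in AI research as small models of physical reasoning. Stephenson, Renz and Ge showed that versions of this game are NP-hard, PSPACE-complete or EXPTIME-hard, assuming that a state fits into polynomially many bits. We ask how hard the underlying physics is when that assumption is removed. For frictionless rigid bodies under gravity, with any fixed rational coefficient of restitution $0<e<1$, we prove that solvability is undecidable. This holds for levels with one bird, one pig, a bounded number of polygonal blocks and rational coordinates. Whether the pig can be killed within one second is neither recursively enumerable nor co-recursively enumerable. The proof constructs a billiard in a convex polyhedral cone that runs an infinite computation in finite time by inelastic collapse, and then builds this billiard from sliding blocks. As a consequence, no algorithm can approximate rigid-body motion at a fixed time to a fixed accuracy, even for one fixed system and rational initial states whose motion is unique. We know of no earlier system of finitely many colliding bodies, with rational data, bounded speeds and no energy supply, that decides the halting problem in finite time.

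## 1. Introduction

An agent that plays Angry Birds has to predict what a collection of rigid bodies will do after being struck. Stephenson, Renz and Ge [1] studied the complexity of this game as a model of real-world physical reasoning. They obtained results ranging from NP-hardness to EXPTIME-hardness, depending on the number of birds and on whether the engine is stochastic. In their levels each shot is easy to predict, and the difficulty lies in choosing a long sequence of shots. In this paper we show that under the standard laws of frictionless impact, the first second of a single shot is already impossible to predict.

Several video games are undecidable, including Braid [2] and Recursed [3], because their rules allow unboundedly many objects or nested rooms. Computation has also been embedded in mechanics. Examples include the billiard ball computer [4], a particle or light ray in three dimensions [5, 6] and frictional mechanisms [7]. Recent planar examples use moving walls [8], lenses [9], or walls with infinitely many oscillations [10]. The undecidable questions in these works concern an unbounded length of time or an unbounded sequence of moves. For prediction at a fixed time, Doron-Arad and Mossel [11] have shown that the collision-free three-body problem is PSPACE-hard, although it remains computable.

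Infinitely many computation steps can be fitted into finite time in hybrid systems whose vector fields may be prescribed freely [12, 13]. The closest results in mechanics are those of Beggs and Tucker [14], who use infinitely many particles, and Smith [15], who uses gravitating point masses with real initial data and unbounded speeds. Our systems have finitely many bodies, rational data and bounded speeds, and every collision loses energy.

Dissipation might be expected to limit how much a machine can compute, but our construction depends on it. Inelastic bodies can collide infinitely often in finite time, which is known as *inelastic collapse* [16, 17]. An elastic billiard in a polyhedral cone, by contrast, makes only boundedly many reflections [18]. We show that a collapse can be programmed and that its result can be read afterwards.

Section 2 defines the game and summarises the results, and Section 3 describes two gates. Section 4 constructs the computing billiard. Section 5 amplifies its answer to a fixed size. Section 6 turns these systems into levels. Section 7 discusses the scope of the proofs, and Section 8 concludes.

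## 2. Angry Birds Game Definition

A level is a rectangle containing the following elements.

- **Static terrain:** fixed polygons with rational vertices.
- **Unbreakable blocks:** rigid polygons of unit density with rational vertices, free to translate and rotate, and initially at rest.
- **One pig:** a disc, which is killed when a block or the bird hits it.
- **One bird:** a disc, which the player launches from a given rational point with any speed up to $v_M$.

The radii and masses of the discs, and the speed $v_M$, are fixed positive rationals. Gravity is constant and acts downwards. Anything that leaves the rectangle is removed. All contacts are frictionless and have the same coefficient of restitution $e$. **Throughout the paper, $e$ is an arbitrary fixed rational with $0<e<1$.**

These are the kinds of element used in [1]. Unlike [1], we allow arbitrary polygonal blocks, and we use exact physics in place of an engine with bounded precision.

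### 2.1. Collision Model

We use the standard formulation of frictionless impact due to Moreau [19]; see also Ballard [20].

An *impact system* consists of a finite-dimensional space with a rational inner product and a polyhedron $\Omega=\{y: g_j(y)\ge0 \text{ for all } j\}$. The kinetic energy at velocity $v$ is $|v|^2/2$. The *walls* $g_j$ are finitely many rational affine functions, with gradients $n_j$ in this inner product. We call $g_j(y)$ the *gap* of the wall, and call the wall *closed* when its gap is zero. Let $T_y$ be the cone of vectors $v$ with $\langle n_j,v\rangle\ge0$ for every wall closed at $y$. We write $\partial_x$ for the coordinate vector of a coordinate $x$.

A *motion* is a locally Lipschitz curve $y(t)\in\Omega$ whose velocity has locally bounded variation and satisfies two laws.

- **(M1)** Walls only push: $d\dot y=\sum_j n_j\,d\lambda_j$, where $\lambda_j$ is a non-negative measure supported on the times at which $g_j$ is closed.
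- **(M2)** At each time $t>0$, $\ \dot y^+=-e\,\dot y^-+(1+e)\operatorname{proj}_{T_y}\dot y^-$.

An impact is *simple* if exactly one wall is closed and it is approached with non-zero speed. In this case (M2) is Newton's law,

$$v\mapsto v-(1+e)\frac{\langle n,v\rangle}{|n|^2}\,n. \tag{1}$$

A polygonal path that stays in the interior of $\Omega$, apart from simple impacts obeying (1), is the only motion with its initial state.

The bodies in a level obey the same laws, with gravity added and with $T_y$ the cone of velocities that create no overlap. In our levels the accessible configurations form a polyhedron until the pig is hit.

**Property 2.1.** *The kinetic energy of a motion never increases.*

*Proof.* We have $d|\dot y|^2=\langle \dot y^++\dot y^-,d\dot y\rangle$. Suppose the velocity is continuous at a time when $g_j$ is closed. Then $g_j(y(t))$ has a minimum there, so $\langle n_j,\dot y\rangle=0$. Hence only jumps contribute. At a jump, write $\dot y^-=p+r$ with $p=\operatorname{proj}_{T_y}\dot y^-$. Then $p\perp r$ and $\dot y^+=p-er$. ∎

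**Property 2.2.** *Suppose that all walls are linear, so that $\Omega$ is a cone. If $\dot y^+(t_0)=v\in\Omega$, then the unique continuation has constant velocity $v$.*

*Proof.* This continuation is a motion. In any continuation, (M1) and $\langle n_j,v\rangle\ge0$ give $\langle\dot y,v\rangle\ge|v|^2$. Property 2.1 gives $|\dot y|\le|v|$. Together these force $\dot y=v$. ∎

### 2.2. Game Variants

We consider two decision problems.

> **Angry Birds (AB)**
> **Instance:** A level.
> **Question:** Is there a shot that kills the pig?

> **Timed Angry Birds (ABT)**
> **Instance:** A level.
> **Question:** Is there a shot that kills the pig within one second?

In every level that we construct, the motion exists and is unique for as long as the question concerns it. It therefore does not matter how these questions are read for other levels.

Fix a set $H\subseteq\mathbb N$ that is complete among recursively enumerable (r.e.) sets, such as the halting set. All our reductions start from $H$. Table 1 lists the results.

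| Problem | Result | Theorem |
|---|---|---|
| Is a billiard in a fixed convex cone at rest at time 1? | Undecidable | 4.9 |
| Position of a fixed impact system at time 3, to a fixed accuracy | Not computable | 5.3 |
| AB | Undecidable | 6.3 |
| ABT | Neither r.e. nor co-r.e. | 6.3 |

*Table 1: Summary of results, valid for every rational $0<e<1$.*

## 3. Gates

Our gates are single walls of an impact system. Section 6 will show how to build any collection of walls from blocks.

### 3.1. Redirection Gate

This gate changes one prescribed velocity into another.

**Property 3.1.** *Let $v\ne v'$ satisfy $\langle v'-v,\,v'+ev\rangle=0$. A wall with gradient $n=v'-v$ is approached by $v$ and left by $v'$. For each $\sigma>0$, Newton's law sends $\sigma v$ to $\sigma v'$.*

*Proof.* The hypothesis says that $\langle n,v\rangle=-|n|^2/(1+e)$. Substitute this into (1). ∎

### 3.2. Hop Gate

A *slider* $X$ is a coordinate $x_X$, orthogonal to all others, with mass $m_X=|\partial_X|^2$. It is *heavy* if $m_X=1$ and *light* if $m_X=e$. For sliders $X,Y$ of opposite types, the *link* $Y\to X$ is the wall

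$$x_X+m_Yx_Y\ge0 .$$

**Property 3.2.** *Suppose that $X$ hits this wall with velocity $-(1+1/m_X)$ while $Y$ is at rest. Then $X$ stops at position $-m_Yx_Y$, and $Y$ leaves with velocity $1+m_X$. No other velocity changes. The same holds with both velocities multiplied by any $\sigma>0$.*

*Proof.* The gradient is $\partial_X/m_X+\partial_Y$. Adding $1+m_X$ times this vector gives the stated velocities. The gap then grows at rate $m_Y(1+m_X)=e(1+1/m_X)$, as Newton's law requires. ∎

### 3.3. Terminology

In the situation of Property 3.2 we say that a *token* *hops* from the *source* $Y$ to the *destination* $X$. The *value* of a token is the position of the resting slider that holds it. A hop multiplies this value by exactly $-m_Y$, regardless of when or where $X$ started to move. This lets us store exact data in a machine whose other parts are only approximately in place.

## 4. Undecidability of Inelastic Billiards in a Cone

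### 4.1. Original Problem

A *program* is a finite flowchart acting on non-negative integer counters. It has one start node, with no incoming arc and one outgoing arc. Its other nodes are of the following kinds.

- *Increment*, *decrement*, *idle* and *signal* nodes have one incoming and one outgoing arc. The last two kinds change no counter.
- A *test* of a counter has one incoming arc. It is left by arc 0 if the counter is zero, and by arc 1 otherwise.
- A *join* on a counter has incoming arcs 0 and 1, and one outgoing arc.

A run is *legal* if it never decrements zero, and it enters each join by arc 0 exactly when the join's counter is zero. The next lemma is the history method of Bennett [21], which Morita [22] applied to counter machines. We include the form that we need.

**Lemma 4.1.** *There is a program with one signal node whose run from $(n,0,\dots,0)$ is infinite and legal for every $n$. The run visits the signal node once if $n\in H$, and never otherwise.*

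*Proof.* By Minsky [23], some counter machine halts on $(n,0,\dots,0)$ exactly when $n\in H$. Draw it as a flowchart with one halting node and with binary merges. Add counters $f,h,t$, and replace each merge by the following three steps.

1. Increment $f$ on one of the two incoming arcs, and join the arcs on $f$.
2. Enter a join on $t$ by arc 0, and then test $h$. If $h>0$, decrement $h$, increment $t$, and return to arc 1 of this join. Otherwise go to step 3.
3. Use two joins $J_0,J_1$ on $h$. Test $f$. If $f=0$, go to arc 0 of $J_0$. Otherwise decrement $f$ and go to arc 0 of $J_1$. After $J_1$, increment $h$ and go to arc 1 of $J_0$. After $J_0$, test $t$ and exit if $t=0$. Otherwise decrement $t$, increment $h$, and go to arc 1 of $J_1$.

Starting with $f=t=0$, these steps run legally, replace $h$ by $2h$ or $2h+1$, and restore $f=t=0$.

Finally, replace the halting node by a signal node that leads to arc 0 of a join on a new counter. After this join, increment the new counter and return to arc 1. ∎

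On every arc of this program we insert a *service block*. For each counter in turn, the block has a test whose two arcs lead directly to the matching arcs of a join on that counter. The block ends with an idle node. Lemma 4.1 remains true for the enlarged program, which we fix from now on.

### 4.2. Framework

The billiard has mutually orthogonal groups of coordinates $y=(z,c,x,w)$.

- The sliders $x$ form one **Counter gadget** for each counter, and a **Metronome gadget**.
- The vector $c$ is the **Control gadget**, which records the current place in the program.
- The **Clock** $z$ sets the length scale of the machine and decreases to zero.
- The **Ram** $w$ is set in motion by the signal node.

We first describe a *nominal path* for $(c,x)$ at scale $z=1$, with all token values replaced by zero. We then choose linear walls that steer the billiard along this path. The recoil of the Clock causes errors, which the service blocks keep small. Finally, a change of the initial velocity compresses the whole run into one unit of time.

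### 4.3. Gadget Design

#### 4.3.1. Counter Gadget

This gadget has eleven sliders, connected by the links

$$A_j\to B_j\to C_j\to D_j\to A_j,\qquad A_j\to B\to C\to D\to A_j\qquad(j=0,1).$$

The sliders with letters $A$ and $C$ are heavy, and those with letters $B$ and $D$ are light. There are two tokens. Token $j$ normally rests on its home $A_j$ with a value $\xi_j>0$.

A *private lap* $L_j$ takes token $j$ around the first cycle. A *shared lap* $S_j$ takes it around the second. In either case its successive values are

$$\xi_j,\quad-\xi_j,\quad e\xi_j,\quad-e\xi_j,\quad e^2\xi_j .$$

Private laps are always *permitted*. The lap $S_j$ is permitted if $\xi_j<\xi_{1-j}$ when it begins.

**Property 4.2.** *During a permitted lap of token $j$, any link between $A_{1-j}$ and a slider holding token $j$ has a positive gap.*

*Proof.* Such a link exists only when token $j$ is on $B$ or $D$. The gaps are then $\xi_{1-j}-\xi_j$ and $\xi_{1-j}-e^2\xi_j$ respectively. ∎

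In other words, when $B$ descends it collects whichever token is smaller. This comparison is the only branching operation in the machine.

We represent the counter value $\ell$ by

$$\xi_1/\xi_0=e^{2\Delta},\qquad \Delta=4\ell-2 .$$

Storing a counter as the difference of two growing exponents is a known device in bounded-time undecidability proofs [13]. Table 2 translates program nodes into laps, read from left to right. The integer $r\ge1$ is chosen in Property 4.4.

| Node | Laps |
|---|---|
| Increment | $L_1^4$ |
| Decrement | $L_0^4$ |
| Test, left by arc $j$ | $S_j\,L_{1-j}$ |
| Join, entered by arc $j$ | $L_{1-j}\,S_j$ |
| Signal | $L_0L_1$ in the first counter |
| Idle | $(L_0L_1)^r$ in every counter, one after another |

*Table 2: Laps for each kind of node.*

**Property 4.3.** *Along a legal run, every lap is permitted, and the tokens represent the counters correctly after each node.*

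*Proof.* A lap of token 1 raises $\Delta$ by one, and a lap of token 0 lowers it by one. This gives the second claim. Token 0 is the smaller when $\Delta<0$, and token 1 is the smaller when $\Delta>0$. At the start of a node, $\Delta=-2$ if the counter is zero and $\Delta\ge2$ otherwise. At most one lap comes before a shared lap, so the sign of $\Delta$ is still correct when the shared lap begins. ∎

#### 4.3.2. Metronome Gadget

This gadget is a cycle of four linked sliders of alternating types. It holds one token of value zero, which starts on a light slider. It makes one hop for every hop made in a Counter gadget. Each such pair of hops has one light and one heavy destination. All steps of the machine therefore have the same energy balance, which will allow us to keep every parameter rational.

#### 4.3.3. Control Gadget

Form a directed *control graph* as follows. Make one vertex for each arc of the program. Connect these vertices by the paths of Table 2, with four edges for each lap. A test or a join contributes two paths. Each edge is labelled by one Counter hop and one Metronome hop.

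The places of all tokens are determined by the vertex. The arc leaving the start node gives the *start vertex*. The midpoint of the path for the signal node is the *signal vertex*.

We call the first interior vertices of the two paths of a test *twins*. We also call the last interior vertices of the two paths of a join twins. Let $N$ be the number of interior vertices of an idle path. This number is odd, and it grows with $r$.

**Property 4.4.** *For large $r$, the vertices can be given two-element subsets of $\mathbb Z_N$ as names, so that:*

1. *two different vertices have the same name exactly when they are twins;*
2. *any three consecutive vertices on a directed path have pairwise disjoint names;*
3. *the interior vertices of each idle path have the names $\{i,i+s\}$, $i=1,\dots,N$, for some $s$.*

*Proof.* Give the idle paths distinct numbers $s=3,4,\dots,s_{\max}$, and name their interior vertices as in (3). If $N>2s_{\max}+2$, these names are distinct, and any three consecutive ones are disjoint. Interior vertices of different idle paths are more than two edges apart.

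The number of remaining vertices does not depend on $r$. For large $r$ we can therefore give them pairwise disjoint names of the form $\{i,i+1\}$, using one name for each pair of twins. We can also choose these names to be disjoint from those of the first two and last two interior vertices of every idle path. ∎

The coordinate $c$ ranges over $\{c\in\mathbb R^N:\sum_i c_i=0\}$, with the usual inner product. Let $p_v$ be the indicator vector of the name of $v$, minus $2/N$ in each entry. Suppose that $u$ and $v$ are adjacent and that $v'$ is any vertex. Identifying vertices with their names, we have

$$\langle p_u-p_v,\ p_{v'}-p_v\rangle=|u\cap v'|+2-|v\cap v'|\ \ge 1\qquad\text{if }p_{v'}\ne p_v. \tag{2}$$

This use of indicator vectors to obtain acute angles follows Erdős and Füredi [24].

Let $Q_v=(p_v,x^v)$, where $x^v_X=0$ if $X$ holds a token at $v$, and $x^v_X=1$ otherwise. The nominal path crosses an edge $u\to v$ in unit time. The vector $c$ moves uniformly from $p_u$ to $p_v$. For each of the two hops $Y\to X$ of the edge, $X$ first descends from 1 to 0 at speed $1+1/m_X$. Then $Y$ rises from 0 to 1 at speed $1+m_X$.

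The two hops occur at the distinct times $e/(1+e)$ and $1/2$. Each edge therefore gives three straight *legs*, leading from $Q_u$ to $Q_v$. We call the endpoints of legs *corners*.

Let $u$ and $u'$ be a predecessor and a successor of $v$. The nominal velocities on arriving at $v$ and on leaving it are

$$U_v^-=p_v-p_u+\sum_Y\Big(1+\frac e{m_Y}\Big)\partial_Y,\qquad U_v^+=p_{u'}-p_v-\sum_X\Big(1+\frac1{m_X}\Big)\partial_X .$$

Here $Y$ ranges over the two sources of the incoming edge, and $X$ over the two destinations of the outgoing edge.

These vectors depend only on $v$. The two first edges of a test end at twins and have the same destinations. The two last edges of a join begin at twins and have the same sources.

The four sliders in these formulas are distinct. With $K=4+(1+e)^2/e$, Property 4.4(2) therefore gives

$$|U_v^+|^2=4+K,\qquad |U_v^-|^2=4+eK,\qquad \langle U_v^+,U_v^-\rangle=-2, \tag{3}$$

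$$\langle U_v^+,Q_v\rangle=-(5+e),\qquad\langle U_v^-,Q_v\rangle=3+3e. \tag{4}$$

#### 4.3.4. Clock Gadget

Define

$$f(\theta)=(4+K)\theta^2+2(1-e)\theta-e(4+eK).$$

This function is increasing on $[0,1]$, with $f(0)<0<f(1)$. Let $\theta_*\in(0,1)$ be its root. For a rational $\theta\in(\theta_*,1)$, to be chosen close to $\theta_*$, put

$$\gamma=\frac{f(\theta)}{(1-\theta)(\theta+e)},\qquad\beta=\frac{\theta(5+e)+3+3e}{1-\theta},\qquad\delta=\frac\gamma\beta,\qquad m_z=\frac{\beta^2}\gamma .$$

These are positive rationals with $m_z\delta=\beta$ and $m_z\delta^2=\gamma$. Give $z$ the mass $m_z$, and let $V_v^\pm=U_v^\pm-\delta\partial_z$. Each vertex other than the start and signal vertices receives the *vertex wall*

$$g_v(y)=\langle\theta V_v^+-V_v^-,\,y\rangle=\langle\theta U_v^+-U_v^-,\ (c,x)-zQ_v\rangle . \tag{5}$$

The second equality follows from (4) and the choice of $\beta$.

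**Property 4.5.** *The wall $g_v$ redirects $V_v^-$ to $\theta V_v^+$.*

*Proof.* By (3), for any real $\lambda$,

$$F(\lambda):=\langle\lambda V_v^+-V_v^-,\ \lambda V_v^++eV_v^-\rangle=f(\lambda)-\gamma(1-\lambda)(\lambda+e).$$

Thus $F(\theta)=0$, and Property 3.1 applies. ∎

As $\theta\downarrow\theta_*$, we have $\gamma,\delta\to0$, while $\beta$ converges. So the Clock becomes heavy and slow, and the walls (5) converge as linear functions. We call their limits, together with the links, the *limit walls*.

**Property 4.6.** *At $z=1$, the limit wall of $v$ has a positive gap at every nominal corner other than $Q_v$.*

*Proof.* In the notation above, the gap is

$$\big\langle\theta_*(p_{u'}-p_v)+(p_u-p_v),\ c-p_v\big\rangle+\theta_*\sum_X(1+m_X)(1-x_X)+\sum_Y(m_Y+e)(1-x_Y).$$

Both sums are non-negative. By (2), the first term is positive at every vertex whose name differs from that of $v$. It is also positive at every interior point of an edge, because the two ends of an edge have different names.

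It remains to consider a twin of $v$. If $v$ lies on path $j$ of its test or join, then $A_j$ appears in one of the two sums. At the twin, token $j$ is at home. So $x_{A_j}=0$, and that sum is positive. ∎

#### 4.3.5. Ram Gadget

Choose a rational $\theta'\in(\theta_*,\theta)$. The quadratic $F$ is convex, with $F(0)<0=F(\theta)$. Hence $m_w=-F(\theta')$ is positive, and we take it as the mass of $w$. The signal vertex $v$ receives the wall

$$\langle\theta'V_v^+-V_v^-,\,y\rangle+m_ww\ge0 .$$

Since $F(\theta')+m_w=0$, Property 3.1 shows that this wall redirects $V_v^-$ to $\theta'V_v^++\partial_w$. No other wall involves $w$. Without its $w$ term, this wall has the same limit as (5), so Property 4.6 applies to it too.

### 4.4. Cone Construction

Let $\Omega$ be the cone defined by all links and vertex walls. For input $n$, the initial position $y_0$ has $z=1$ and $w=0$. Its $(c,x)$ coordinates are nominal for the start vertex, except for the Counter tokens. A counter with initial value $\ell$ has $\xi_0=\xi e^4$ and $\xi_1=\xi e^{8\ell}$, where $\xi>0$ is a small rational. The initial velocity is $V^+_{\rm start}$.

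The run of the program determines a sequence of legs $k=0,1,2,\dots$. Leg $k$ has nominal starting corner $Q_k$, nominal velocity $U_k$, and an intended final wall $g_k$. Let $h_k$ be the $(c,x)$ part of the corresponding limit wall.

Since $f(\theta_*)=0$, Properties 3.1 and 3.2 apply to $h_k$ in $(c,x)$-space. Thus $h_k(U_k)<0<h_k(U_{k+1})$, and the linear map $R_k$ given by (1) sends $U_k$ to a positive multiple of $U_{k+1}$. In the limit, a position error $E$ at the start of leg $k$ becomes

$$\Pi_kE=E-\frac{h_k(E)}{h_k(U_k)}\,U_k$$

at its end. We first show that these errors decay.

**Lemma 4.7.** *There are constants $C\ge1$ and $0<\rho<1$ such that $\|\Pi_{k+m-1}\cdots\Pi_k\|\le C\rho^m$ for all inputs and all $k,m\ge0$.*

*Proof.* Let $E^\perp$ be the component of $E$ orthogonal to $U_k$, and let $d_k(E)=|E^\perp|$. The vector $\Pi_kE$ is fixed by $R_k$, and it differs from $E^\perp$ by a multiple of $U_k$. It therefore differs from $R_kE^\perp$ by a multiple of $U_{k+1}$. Hence

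$$d_{k+1}(\Pi_kE)\le|R_kE^\perp|\le|E^\perp|=d_k(E).$$

Since $e<1$, equality throughout requires $h_k(E^\perp)=0$ and $E^\perp\perp U_{k+1}$. In that case the same vector $E^\perp$ is the orthogonal component on the next leg.

Suppose that equality holds over a stretch of legs containing a whole service block. Then one vector $E^\perp=(c,x)$ is annihilated by every $h_k$ in this stretch and is orthogonal to every $U_k$ in it.

Every slider lies on a four-cycle that is traversed during the block. The four link equations of that cycle give $x_X=e^2x_X$. So $x=0$.

It follows that $c$ is orthogonal to $p_v-p_u$ for every edge of the idle path. By Property 4.4(3), $c_i+c_{i+s}$ does not depend on $i$. Hence $c_i=c_{i+2s}$ for all $i$. As $N$ is odd, this gives $c_i=c_{i+s}$, so all the $c_i$ are equal. Their sum is zero, so $E^\perp=0$.

There is an $M$ such that any $M$ consecutive legs contain a whole service block. Each such sequence strictly decreases every non-zero value of $d$, and there are only finitely many such sequences. By compactness, they all decrease $d$ by a common factor less than one.

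Finally, the range of $\Pi_k$ is $\ker h_k$, which does not contain $U_{k+1}$. On this range the norm is therefore at most a constant times $d_{k+1}$. ∎

**Lemma 4.8.** *The parameters $\theta,\theta',\xi$ can be fixed, independently of $n$, so that the following hold.*

1. *The motion exists for all $t\ge0$. Its impacts are simple and occur at $g_0,g_1,\dots$ in this order.*
2. *Let $\bar y$ denote the coordinates other than $w$. The maxima of $|\bar y(t)|$ and of $(1+t)|\dot{\bar y}(t)|$ over leg $k$ decay exponentially in $k$.*

*Proof.* We may leave out $w$. It is zero until the signal wall is hit, which is intended at most once. Afterwards it increases uniformly, and this only enlarges the gap of that wall.

Put $V_k=U_k-\delta\partial_z$, and define a candidate path by

$$y_{k+1}=y_k+\tau_kV_k,\qquad\tau_k=-g_k(y_k)/g_k(V_k).$$

Write $y_k=z_k\,(1,\,Q_k+E_k)$.

*The errors stay small.* Only finitely many linear maps $y_k\mapsto(y_{k+1},\tau_k)$ occur, and they converge as $\theta\downarrow\theta_*$. In the limit they preserve $z$ and send $(1,Q_k+E)$ to $(1,Q_{k+1}+\Pi_kE)$. So, for $\theta$ close to $\theta_*$, the conditions $z_k>0$ and $|E_k|\le1$ imply $z_{k+1}>0$ and

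$$|E_{k+1}-\Pi_kE_k|\le\omega .$$

Here $\omega$ is independent of $n$ and $k$, and it tends to zero as $\theta\downarrow\theta_*$. By Lemma 4.7 and induction,

$$|E_k|\le C|E_0|+\frac{C\omega}{1-\rho}\qquad\text{for all }k,$$

provided that the right side is at most 1. Each entry of $E_0$ is at most $\xi$ in absolute value. We can therefore make this bound as small as we wish, uniformly in $n$.

*Every leg goes forwards.* The nominal durations of the legs are $e/(1+e)$, $\ 1/2-e/(1+e)$ and $1/2$. For sufficiently small $\xi$ and $\theta-\theta_*$, there is thus a constant $\alpha>0$ with

$$\alpha z_k\le\tau_k\le z_k . \tag{6}$$

*No other wall is touched.* There are finitely many pairs of a wall and a nominal corner. Whenever the limit gap of such a pair is positive, the actual gap is positive too, once the parameters are sufficiently close to their limits. By Property 4.6, this covers all unintended vertex walls. It also covers every link except those whose two sliders both have nominal position zero.

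A slider has nominal position zero at a corner exactly when it holds a token. Here we count both sliders of a hop that occurs at that corner. The actual position of such a slider is exactly its token value. Indeed, no leg moves a slider while it holds a token, and each hop corner lies exactly on its link.

Apart from the link of the current hop, the only links between two such sliders are those of Property 4.2. Their gaps are positive by Properties 4.2 and 4.3.

Thus $y_0$ is interior, and $g_k$ is the only closed wall at $y_{k+1}$. Consecutive intended walls differ, and gaps are affine along a leg. So every leg lies in the interior of $\Omega$ except at its ends. By Properties 3.2 and 4.5 and Section 4.3.5, the candidate path is the motion.

Its velocity on leg $k$ is $\sigma_kV_k$. Here $\sigma_0=1$, and $\sigma_k$ is multiplied by $\theta$ after every third leg, or by $\theta'$ at the signal vertex.

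*Time estimates.* By (6),

$$(1-\delta)^k\le z_k\le(1-\alpha\delta)^k .$$

So $\bar y$ decays exponentially. Since $\delta\to0$ and $\theta_*<1$, we may also require $(1-\delta)^3\ge\theta$. Leg $k$ then lasts for time $\tau_k/\sigma_k\ge\alpha\theta$, so the legs cover all $t\ge0$.

If leg $k$ ends at time $t_{k+1}$, then

$$(1+t_{k+1})\sigma_k=\sigma_k+\sum_{j\le k}\tau_j\frac{\sigma_k}{\sigma_j}\le\sigma_k+\sum_{j\le k}(1-\alpha\delta)^j\,\theta^{(k-j)/3-1}.$$

This also decays exponentially in $k$. ∎

### 4.5. Collapse in Finite Time

The motion of Lemma 4.8 takes infinitely long. We compress it with a classical projective change of time [25]. The same symmetry underlies the spherical reduction of inelastic collapse [26], in which the order of collisions depends only on the plane spanned by position and velocity. Define

$$Y(s)=(1-s)\,y(t),\qquad t=\frac s{1-s},\qquad0\le s<1 .$$

A leg $y=p+tv$ becomes $Y=(1-s)p+sv$, which is again uniform motion. Since $\Omega$ is a cone, $Y$ meets the same walls as $y$. Its velocity is

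$$Y'(s)=(1+t)\dot y(t)-y(t).$$

At an impact, $y(t)$ is orthogonal to the gradient of the wall. So the normal velocity and the velocity jump are both multiplied by $1+t$, and (1) still holds. Hence $Y$ is the motion with the rational initial state $(y_0,\,V^+_{\rm start}-y_0)$.

By Lemma 4.8(2), the velocity of $Y$ has bounded variation on $[0,1)$. All positions and velocities other than those of the Ram tend to zero as $s\to1$.

If $n\notin H$, the Ram never moves. If $n\in H$, then $w(t)=\nu(t-t_h)$ after some time $t_h$, with $\nu>0$. In the compressed motion this becomes $\nu\,(s-(1-s)t_h)$. Its value and its derivative at $s=1$ are both positive.

In either case the limiting velocity is a non-negative multiple of $\partial_w$, which lies in $\Omega$. Law (M2) leaves it unchanged at time 1, and Property 2.2 gives the unique continuation. We have proved the following.

**Theorem 4.9.** *There is an impact system in a convex polyhedral cone, with a distinguished coordinate $w$, and a bounded computable sequence of rational initial states indexed by $n$, with these properties.*

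1. *Each motion is unique. All its impacts are simple and occur before time 1.*
2. *If $n\notin H$, then $w$ is identically zero, and the system rests at the apex from time 1 onwards.*
3. *If $n\in H$, then from time 1 onwards $w$ is positive and increases uniformly, and all other coordinates are zero.*

## 5. Non-Computability of the Position at a Fixed Time

The speed of the Ram can be arbitrarily small. Theorem 4.9 alone therefore does not rule out approximate prediction. We now add a gadget that turns any movement of the Ram into a movement of fixed size.

### 5.1. Amplifier Gadget

Add two orthogonal coordinates: a *hammer* $a$ of mass 1, and a *flag* $b$ of mass $20/e$. Initially $a=2$, $\dot a=-1$ and $b=\dot b=0$. For a small rational $\kappa>0$, put $\zeta=b-\kappa w$ and add the walls

$$a+\zeta\ge0,\qquad a-\zeta\ge0,\qquad4-a\ge0 .$$

The initial energy is bounded independently of $n$ and $\kappa$. By Property 2.1, we can fix $\kappa$ so that $\kappa|\dot w|\le e/20$ in every motion from these initial states. We also require $\kappa^2/m_w\le e/20$.

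Until one of the new walls is touched, $a=2-t$ and $|\zeta|\le et/20$. So none of them is touched up to time $1.9$, and the computation of Section 4 finishes undisturbed. Let $t_*=2+3/e$.

**Property 5.1.** *If $n\notin H$, the motion is unique and bounded for all time, and $b$ is identically zero. On $[2,t_*]$ we have $a=e(t-2)$.*

*Proof.* At time 2 the system reaches the origin with velocity $-\partial_a$. Every vector in the tangent cone there has $\dot a\ge0$, so the projection in (M2) is zero. The hammer therefore rebounds at speed $e$, and nothing else moves. This jump satisfies (M1), because $\partial_a$ is the average of the gradients of $a+\zeta$ and $a-\zeta$.

While the three new walls are open, $b$ is free, and the cone coordinates stay at rest by Property 2.2. The same argument applies at $a=4$ and at all later bounces. ∎

**Property 5.2.** *If $n\in H$, the motion is unique on $[0,t_*]$. From some time before 2 until $t_*$, the flag moves uniformly with $\dot b>e/20$. Throughout $[0,t_*]$ we have $a-22b\le2$.*

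*Proof.* Since $w>0$, the wall $a+\zeta$ is the first of the new walls to be reached. This happens at a time $t_1\in(1.9,2)$, with $0<a<0.1$.

The other walls closed at $t_1$ do not involve $a$, $b$ or $w$. Their gradients are orthogonal both to the velocity and to the gradient of $a+\zeta$. So (M2) reduces to (1), with impulse

$$J=\frac{(1+e)(1+\kappa\dot w)}{1+e/20+\kappa^2/m_w}.$$

Our bounds on $\kappa$ give $1+e/2\le J\le1+1.1e$. After the impact, $\dot a=J-1$ and $\dot b=Je/20$. For as long as these two velocities persist,

$$|\dot\zeta|\le\frac{(J+1)e}{20}<\frac e2\le\dot a .$$

So both gaps $a\pm\zeta$ increase. Up to time $t_*$ we also have $a\le0.1+1.1e\,(0.1+3/e)<4$. The two velocities therefore persist until $t_*$. Since $\dot a\le1.1e\le22\dot b$, the bound on $a-22b$ follows.

It remains to check that the cone coordinates have a unique motion after $t_1$. While $w>0$, the Ram moves freely, and the other cone coordinates stay at rest by Property 2.2. If the Ram returns to zero, (M2) produces a sum of two vectors of $\Omega$. Property 2.2 then determines the rest of the motion. ∎

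**Theorem 5.3.** *There is a fixed impact system with a coordinate $b$, and a bounded computable sequence of rational initial states whose motions on $[0,3]$ are unique, such that*

$$b(3)=0\ \text{ if }n\notin H,\qquad b(3)>e/20\ \text{ if }n\in H .$$

*Consequently, no algorithm approximates $b(3)$ to within $e/50$ on all of these states.*

## 6. Undecidability of AB and ABT

We now build an arbitrary impact system out of blocks. The mechanism must produce the correct gaps, cancel gravity, and have the correct kinetic energy.

### 6.1. Joints

A *joint* between two bodies is a rectangular finger on one of them, inserted halfway into a slot of the same width on the other. For small displacements, the only relative movement that avoids overlap is translation along the finger.

Every block will be connected to the terrain by a chain of joints, so no block can rotate. A joint of *type* $(\lambda,\mu)$ has its finger perpendicular to $(\lambda,\mu)$. It forces $\lambda X+\mu Y$ to be equal for the two bodies, where $(X,Y)$ now denotes the displacement of a body.

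Any planar graph with prescribed rational joint types can be built in this way. Place a small joint of the required direction at the middle of each edge. Then thicken each vertex and its half-edges into a polygon, bending the arms to meet the joints. All coordinates can be chosen rational. Each joint with the terrain uses its own small island of terrain.

**Property 6.1.** *Given a rational matrix $(k_{ji})$, we can construct a mechanism with one degree of freedom $q_i$ for each column, and one horizontal output rod for each row. The output rod of row $j$ has displacement $\sum_ik_{ji}q_i$.*

*Proof.* For each entry, use a *coupler* $C_{ji}$ and a *rod* $R_{ji}$, connected as in Table 3.

| Bodies | Type of joint |
|---|---|
| Terrain and $C_{j1}$ | $(1,0)$ |
| Terrain and $R_{ji}$ | $(0,1)$ |
| $C_{ji}$ and $C_{j+1,i}$ | $(0,1)$ |
| $C_{ji}$ and $R_{ji}$ | $(1,k_{ji})$ |
| $R_{ji}$ and $C_{j,i+1}$ | $(1,0)$ |

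*Table 3: Joints of the mechanism.*

This graph is part of a grid with pendant vertices added, so it is planar. The joints force all couplers in column $i$ to have the same vertical displacement $q_i$. The remaining equations hold exactly when $C_{ji}$ has displacement $(\sum_{l<i}k_{jl}q_l,\ q_i)$ and $R_{ji}$ has displacement $(\sum_{l\le i}k_{jl}q_l,\ 0)$. The last rod in each row is its output. ∎

### 6.2. Level Construction

**Lemma 6.2.** *Suppose that we are given:*

- *an impact system, and a rational initial state $(y_0,v_0)$ with $y_0$ interior and $v_0\ne0$;*
- *a rational linear form $\psi$, and a rational threshold $\psi_0>\psi(y_0)$;*
- *rationals $R>|y_0|$ and $t_*>0$.*

*We can compute a level with the following behaviour.*

1. *A shot with horizontal speed $u>0$ towards the mechanism makes the blocks reproduce the motion from $(y_0,v_0)$, at a rate proportional to $u$. This continues while $|y|\le R$ and $\psi(y)<\psi_0$. Other shots move no block and do not touch the pig.*
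2. *During this motion, the pig is reached exactly when $\psi(y)$ reaches $\psi_0$.*
3. *Time $t_*$ of the system corresponds to one second after the shot if $u=v_M$, and to a later moment if $u<v_M$.*

*The number of blocks depends only on the dimension and the number of walls.*

*Proof.* Choose rational orthogonal coordinates $q_1,\dots,q_d$ for the system. Apply Property 6.1 with $d+1$ columns, and with rows whose rightward displacements are:

- $g_j(0)-g_j(q)$ for each wall;
- $\psi(q)$, for a rod called the *striker*;
- $-\langle v_0,q\rangle$, for a rod called the *bumper*;
- $q_i$ and $q_i\pm q_l$, for all $i\le d$ and $i<l\le d$;
- $q_1+\dots+q_{d+1}$.

Fix the last output with a further terrain joint of type $(1,0)$. This leaves $q=(q_1,\dots,q_d)$ free. Each of the other outputs extends to the right in its own horizontal strip. Draw the mechanism large enough for these strips to hold the bird and the pig.

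*Gravity.* Extend the top couplers upwards until the couplers of every column have the same total mass. Rods move horizontally, and $q_1+\dots+q_{d+1}=0$. The potential energy of the mechanism is therefore constant, and the joints balance gravity exactly.

*Mass.* Twice the kinetic energy is now a rational quadratic form $G(\dot q)$. For a large rational $\Lambda$, the matrix $(\Gamma_{il})$ of the form $\Lambda|q|^2-G(q)$ is diagonally dominant with positive diagonal. This form equals

$$\sum_{i<l}|\Gamma_{il}|\,\big(q_i+\operatorname{sgn}(\Gamma_{il})\,q_l\big)^2+\sum_i\Big(\Gamma_{ii}-\sum_{l\ne i}|\Gamma_{il}|\Big)q_i^2 .$$

All coefficients are non-negative rationals. Lengthen the corresponding output rods by rectangles with these areas. The kinetic energy becomes exactly $\Lambda|\dot q|^2/2$, and the potential energy remains constant.

*Walls and pig.* We represent $y$ by $q=\eta y$. Here $\eta>0$ is a rational, small enough that for $|y|\le R$ the joints stay within their range and no unintended contact occurs. Start the blocks at $q=\eta y_0$.

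For each wall, place a terrain stop where the end of its rod arrives at displacement $\eta g_j(0)$. The gap at this stop is $\eta g_j(y)$. Rest the pig on a ledge, where the striker touches it at displacement $\eta\psi_0$.

Laws (M1) and (M2) are unchanged by constant rescalings of length, time and mass. The mechanism therefore has the same motions as the given system, up to these rescalings.

*The shot.* Put the slingshot in a horizontal corridor of terrain. Its left end is closed by the vertical face of the bumper, and its right end is open at the boundary of the level. The vertical motion of the bird is independent of its horizontal motion and of the mechanism.

Let $m_0$ be the mass of the bird, and let $m_*=\Lambda/|v_0|^2$. A bird arriving with horizontal speed $u$ gives the bumper the impulse

$$J=(1+e)\,u\,\frac{m_0m_*}{m_0+m_*}.$$

The mechanism then has velocity $\dot q=Jv_0/\Lambda=\chi uv_0$, where $\chi>0$ is a rational independent of $u$ and $\eta$. So time in the system advances at rate $\chi u/\eta$.

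The bumper starts at speed $u_1=J/m_*$. By Property 2.1 and the Cauchy–Schwarz inequality, it never moves faster than this. The bird retreats at speed $eu-u_1$. We choose $\Lambda$ large enough that $u_1<eu/2$, a condition that does not depend on $u$. The bird then never touches the bumper again.

Finally, take $\eta$ small enough that $v_M-\eta t_*/\chi>0$, and use this number as the initial gap between the bird and the bumper. Time $t_*$ of the system then corresponds to real time

$$\frac{v_M-\eta t_*/\chi}{u}+\frac{\eta t_*}{\chi u}=\frac{v_M}u .\qquad∎$$

### 6.3. Winning Strategy

In these levels the player can do no better than to fire horizontally at the bumper at full speed. Any other shot produces the same motion more slowly, or does not start it at all.

Apply Lemma 6.2 to the system of Section 5, with $t_*=2+3/e$. The energy bound gives one radius $R$ that contains all the motions up to time $t_*$. By Property 5.1, we can choose $R$ to contain the entire motion when $n\notin H$. We use two different strikers.

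**First striker:** $\psi=b$ and $\psi_0=e/20$. If $n\in H$, Property 5.2 shows that the threshold is reached with positive speed before time $3<t_*$. The full-speed shot therefore kills the pig within one second. If $n\notin H$, Property 5.1 shows that the striker never moves, whatever shot is made. This reduces $H$ to both AB and ABT.

**Second striker:** $\psi=a-22b$ and $\psi_0=5/2$. If $n\notin H$, Property 5.1 shows that the threshold is reached with positive speed at time $2+5/(2e)<t_*$. If $n\in H$, Property 5.2 shows that $\psi\le2$ up to time $t_*$, so no shot kills the pig within one second. This reduces the complement of $H$ to ABT.

**Theorem 6.3.** *For every rational coefficient of restitution $0<e<1$, the halting problem many-one reduces to AB. Both the halting problem and its complement many-one reduce to ABT. Hence AB is undecidable, and ABT is neither r.e. nor co-r.e. This holds for levels with one bird, one pig and a number of blocks that depends only on $e$.*

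## 7. Proof Generalisation

The construction needs only frictionless sliding joints, stops with a common coefficient of restitution, and one initial impulse. It therefore applies to any game or mechanical model that provides these with exact dynamics.

Models of rigid-body impact differ in how they resolve simultaneous collisions. We used such a collision only in Property 5.1, where the hammer meets two walls symmetrically. The undecidability of AB does not need it. To see this, apply Lemma 6.2 directly to Theorem 4.9, with $\psi=w$ and $\psi_0=1$. The motions stay in a fixed ball until this threshold is reached. The pig is killed exactly when $n\in H$, and every impact at a stop involves that stop alone.

Theorem 5.3 also limits what can be guaranteed about physics engines. No numerical scheme for (M1) and (M2) has computable error bounds that tend to zero on every rational instance with a unique motion. Such a scheme could be refined until it decided $H$. In the same way, Theorem 6.3 shows that no sound proof system with mechanically checkable proofs can certify every level that is solvable within one second.

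These results concern the exact laws. An engine that rounds positions, or removes restitution at low speeds, will cut the computation short. There is thus no conflict with the PSPACE upper bound in [1]. Nor do we claim that the machine could be built from real materials, since it uses arbitrarily small gaps.

## 8. Conclusions

We have shown that Angry Birds with exact inelastic physics is undecidable with a single bird, and that its one-second version is not even semi-decidable. A bounded number of sliding blocks can complete an infinite computation using only the energy of one shot, and can then report the answer with a movement whose size does not depend on the length of the computation. The obstacle for a physical reasoning agent in this model therefore arises before any planning: it cannot always predict the outcome of one known action over a fixed short time.

Our proof does not cover $e=0$, $e=1$ or Coulomb friction. It also leaves open the exact degree of unsolvability of AB, which might be higher if collapses can be nested. Finally, it would be interesting to know whether the joints can be removed, so that the same computation is carried out by inelastic balls on a line.
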